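# On the all-sky LISA science performance for short-lived signals from massive black hole binaries

Claude

*Autonomous unpublished manuscript*

## Abstract

If the Laser Interferometer Space Antenna (LISA) has no sensitivity below 0.1 mHz, the heaviest black hole binaries will be in band for only hours to weeks. Simulations of selected systems show that higher multipoles still allow accurate measurements, although the sky posterior can split into eight modes. Here we derive bounds that hold across the sky and for any binary black hole waveform, including precessing and eccentric ones, in the limit of short, loud, low-frequency signals. A few sky-independent constants bound the errors on masses, spins, distance and position, and the weights of all seven secondary modes. The area of each mode has a universal floor that grows as $\sin^{-6}\theta$, where $\theta$ is measured from the normal to the constellation. The evidence against the mirror position has a sharp ceiling, set by the signal-to-noise ratio and the root-mean-square duration, which no additional waveform structure can exceed. For a leading-order inspiral at $z=3$, this ceiling rules out odds of 9:1 above a redshifted chirp mass of $\approx6\times10^6\,M_\odot$, at every sky position and orientation. It accounts for the published transition from multimodal to unimodal posteriors with no fitted parameter.

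## I. Introduction

Mergers of massive black hole binaries (MBHBs) trace the assembly of galaxies, and LISA [1] will detect them throughout the Universe. Connecting a merger to its host requires a distance and a position. For long signals the position is encoded in the yearly motion of the constellation.

The mission's sensitivity requirement stops at $f_{\rm low}=0.1$ mHz [2], so heavy binaries may be observed for a very small part of a year. Pratten *et al.* [3] simulated this situation for four aligned-spin binaries, all with the same sky position and orientation. They found that higher multipoles preserve accurate masses, spins and redshifts, and give sky modes of $\sim1\,{\rm deg}^2$. Their two heavier systems had multimodal sky posteriors and their two lighter ones did not. They left open the dependence on the source parameters, which they expected to need a large simulation campaign, and the effect of precession.

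Several aspects of this problem have been studied. Marsat, Baker and Dal Canton [4] identified the eight degenerate positions and analysed the static, long-wavelength likelihood. They showed that the constellation's motion and finite arm length lift the degeneracy, and that only the motion distinguishes the position reflected in the LISA plane. Baibhav, Berti and Cardoso [5] obtained positions and errors from the ringdown harmonics of non-spinning binaries. Wen and Chen [6] gave best- and worst-case resolutions for localisation by time delays. The weights of the LISA sky modes have been computed numerically, source by source [7–11]. That work shows that waveform errors can reverse their ranking [8–10] and that localisation deteriorates near the constellation's poles [11]. We are not aware of analytic bounds on these weights, or of all-sky error bounds for arbitrary waveforms in this regime.

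In this paper we provide both. We show that the dependence on sky position and polarisation angle can be bounded in closed form, with all other parameters marginalised. This extends the conclusion of Ref. [3] beyond a single geometry and beyond aligned spins. It also identifies where that conclusion fails. The results are analytic, and every new number below is an evaluation of a closed-form expression.

Section II sets out the response and our assumptions. Section III gives the bounds and compares them with Ref. [3], and Sec. IV discusses their scope. Derivations are in the Appendix.

## II. Method

We use geometric units. LISA is modelled as a rigid equilateral triangle of side $L$ on its standard orbit [12,13], with angular frequency $\omega_0=2\pi/{\rm yr}$ and velocity $\mathbf v$. We use the time-delay-interferometry channels $A$ and $E$ [14], which have independent Gaussian noise with a common spectrum $S_n$. We omit $T$, whose signal vanishes at the order retained. The inner product is

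$$\langle x|y\rangle=4\,{\rm Re}\int_{f_{\rm low}}^\infty\frac{\tilde x\,\tilde y^*}{S_n}\,df. \tag{1}$$

Both $S_n$ and $f_{\rm low}$ are arbitrary until Eq. (21). Squared norms are summed over the components of a vector, or over the real and imaginary parts of a complex time series.

We work in the constellation frame at $t=0$. The $z$ axis is normal to the triangle, and the $x$ axis lies along the projection of the ecliptic pole. The source direction $\mathbf N$ has polar angles $(\theta,\phi)$, and we write

$$c=\cos\theta,\qquad a=\tfrac12(1+c^2),\qquad b=\tfrac12(3-c^2).$$

Let $h=(h_+,h_\times)^T$ be the polarisations in the basis $(\mathbf e_\theta,\mathbf e_\phi)$. They scale inversely with the luminosity distance $d_L$ and are rotated by twice the polarisation angle $\psi$. All remaining parameters are collected in $\lambda$: redshifted masses, spins, eccentricity, inclination $\iota$, phases and arrival time at LISA. The signal-to-noise ratio (SNR) of the same binary placed overhead is $\rho_0=\|h\|$. We choose the origin of time to minimise $\|th\|$.

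The waveform family must be smooth, and closed under mirror reflection and rescaling of the total mass. Binary black holes in general relativity have both symmetries.

To first order in $\omega_0$ and $L$, the suitably normalised combination $Z=A+iE$ is (Appendix A)

$$Z=Z_0+Z_{\rm tilt}+Z_{\rm arm}+i\omega_0tZ_0+(\mathbf N\cdot\mathbf v)\,t\dot Z_0, \tag{2}$$

$$Z_0=e^{2i\phi}\,(a h_++ic\,h_\times), \tag{3}$$

$$Z_{\rm tilt}=-\tfrac{\sqrt3}{2}\,i\,\omega_0t\,\sin\theta\,e^{i\phi}\,(c\,h_++ih_\times), \tag{4}$$

$$Z_{\rm arm}=\tfrac{L}{4\sqrt3}\,\sin\theta\,e^{i(3\nu-\phi)}\,(b\,\dot h_+-ic\,\dot h_\times), \tag{5}$$

where $\nu$ is the azimuth of the midpoint of one arm. The eight images of a source [4] are labelled by $k=0,\dots,3$ and $s=\pm1$:

$$\phi\to\phi+\frac{k\pi}{2},\qquad c\to sc,\qquad (h_+,h_\times)\to(-1)^k(h_+,s\,h_\times). \tag{6}$$

Substitution shows that $Z_0$ is unchanged, while each of the two corrections acquires only a constant factor:

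$$Z_{\rm tilt}\to s(-i)^kZ_{\rm tilt},\qquad Z_{\rm arm}\to i^kZ_{\rm arm}. \tag{7}$$

We define the *short-signal limit* by multiplying $\omega_0$ and $L$ in the response, and the noise amplitude, by a common factor $\epsilon\to0$. The SNR then diverges while the corrections keep a finite significance. For binaries I–IV of Ref. [3], the expansion parameters are $\omega_0\tau\approx0.008$–$0.4$, with $\tau$ the time the $(2,2)$ mode spends in band, and $2\pi fL\approx0.02$–$0.2$ at ringdown. The limit is therefore best suited to the heavier systems.

As in Ref. [3], we quote posteriors in zero noise. We take a continuous prior that is positive at the source and invariant under Eq. (6). In the short-signal limit each mode is Gaussian, with covariance given by the inverse Fisher matrix of $Z_0$. Its weight relative to the true mode is $\exp(-\Delta\chi^2_{k,s}/2)$, where (Appendix B)

$$\Delta\chi^2_{k,s}=\Big\|\Pi\big\{[1-s(-i)^k]Z_{\rm tilt}+(1-i^k)Z_{\rm arm}\big\}\Big\|^2 \tag{8}$$

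and $\Pi$ projects out all parameter derivatives of $Z_0$. This projection is familiar from the theory of waveform systematics [15].

To remove the sky dependence we introduce a *reference measurement*. It records both polarisations with noise $S_n$, but through an unknown constant real $2\times2$ matrix $1+X$. Its Fisher form is

$$Q_0=\|Xh+\delta\lambda\cdot\partial_\lambda h\|^2. \tag{9}$$

We write $x_0=\tfrac12{\rm tr}X$, and call

$$\mathbf x(X)=(x_1,x_2)=\tfrac12\,(X_{11}-X_{22},\;X_{12}+X_{21})$$

the shear of $X$. Let $\sigma_0(\cdot)$ denote fully marginalised errors computed from $Q_0$. Let $\Sigma_0$ be the marginalised covariance of the shear, $\sigma_{\max}^2$ its larger eigenvalue, and $\mathcal A_0=\sqrt{\det\Sigma_0}$.

Finally, let $\mathcal D(u)$ be the distance from a signal $u$ to the space $\{Xh+\delta\lambda\cdot\partial_\lambda h\}$. With $Y$ and $Y'$ ranging over real $2\times2$ matrices, define

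$$\begin{aligned}
\Lambda&=\omega_0^2\|th\|^2,\\
\Lambda_-&=\omega_0^2\min_{{\rm tr}Y=2}\mathcal D^2(Y\,th),\\
B&=L^2\min_{Y,\;|\mathbf x(Y')|=1}\mathcal D^2(Y\,th+Y'\dot h).
\end{aligned} \tag{10}$$

Thus $\sqrt\Lambda$ is $\rho_0$ times the orbital angle that LISA covers in the root-mean-square duration of the signal.

A change of $\psi$ conjugates $X$, $Y$ and $Y'$ by a rotation, which preserves traces and rotates shears. Hence $\sigma_0(\lambda_j)$, $\sigma_0(x_0)$, $\sigma_{\max}$, $\mathcal A_0$, $\Lambda$, $\Lambda_-$ and $B$ are all independent of $(\theta,\phi,\psi)$. They are obtained once per binary by linear algebra. Wherever a Fisher matrix is used, we assume that $Q_0$ is positive definite and that $\sin\theta\cos\theta\ne0$.

## III. Results

We begin with the errors within one mode. For every waveform family described above, the error on any component of $\lambda$, the 90% sky area and the distance error obey (Appendix C)

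$$\frac{\sigma_0(\lambda_j)}{a}\le\sigma(\lambda_j)\le\frac{\sigma_0(\lambda_j)}{|c|}, \tag{11}$$

$$\frac{c^2\mathcal A_0}{\sin^6\theta}\le\frac{\Omega_{90}}{32\pi\ln10}\le\frac{a^2\mathcal A_0}{\sin^6\theta}, \tag{12}$$

$$\sigma(\ln d_L)\le\frac1{|c|}\left[\sigma_0(x_0)+\frac{1+3c^2}{\sin^2\theta}\,\sigma_{\max}\right]. \tag{13}$$

Since $a\le1$, Eq. (11) shows that a mass or spin error found at *any one* position bounds the error at every other, up to a factor $1/|\cos\theta|$. This factor is at most 2 over half of the sky and at most 10 over 90% of it. Over the same half of the sky, the two sides of Eq. (12) differ by at most a factor $25/16$.

The area also has a floor that depends on the waveform only through its SNR:

$$\Omega_{90}\ge\frac{4\pi\ln10}{\rho_0^2}\,\frac{1+6c^2+c^4}{\sin^6\theta}\approx0.095\,{\rm deg}^2\left(\frac{10^3}{\rho_0}\right)^2\frac{1+6c^2+c^4}{\sin^6\theta}. \tag{14}$$

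For $\rho_0=10^3$ this exceeds $10\,{\rm deg}^2$ over a fifth of the sky, whatever the multipole content, precession or eccentricity. The upper bound in Eq. (12) is nowhere more than $2\rho_0^2\mathcal A_0$ times the floor.

The loss of resolution near the poles does not depend on the Gaussian approximation. With $H=h_++ih_\times$, Eq. (3) reads (cf. Ref. [4])

$$Z_0=e^{2i\phi}\left[\cos^4(\theta/2)\,H+\sin^4(\theta/2)\,H^*\right]. \tag{15}$$

The first term is exactly the signal of the same binary at the pole, at distance $d_L/\cos^4(\theta/2)$. The second has norm $\rho_0\sin^4(\theta/2)$. The static response therefore differs from that of a polar source by less than one standard deviation within two caps, which together cover a fraction $2/\sqrt{\rho_0}$ of the sky. At $\rho_0=10^3$ each cap covers $1300\,{\rm deg}^2$. Inside them, localisation must come from the motion and the finite arm length.

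We now show how higher multipoles bring $\mathcal A_0$ close to $\rho_0^{-2}$. For aligned spins, all multipoles with $\ell=|m|$ share one polarisation ellipse [5]. Their sum is

$$\tilde h=\begin{pmatrix}P\\ iC\end{pmatrix}g,\qquad g=\sum_\ell\sin^{\ell-2}\!\iota\;e^{i\ell\varphi_c}g_\ell(f),$$

where $C=\cos\iota$, $P=(1+C^2)/2$ and $\varphi_c$ is the orbital phase. The degree of circular polarisation is $V=2PC/(P^2+C^2)$.

Consider a single-channel measurement of $g$ at SNR $\rho_0$, with a free complex normalisation. Let $\sigma_A$ be its error on $\ln\sin\iota$, and $\sigma_\Phi$ its error on a phase common to all harmonics, both fully marginalised. For this family, with $\sin\iota\cos\iota\neq0$, the shear variances in the axes of the ellipse are exactly (Appendix D)

$$\Sigma_{0,11}=\frac1{V^2\rho_0^2}+\frac{\sin^8\!\iota}{16P^2C^4}\,\sigma_A^2,\qquad
\Sigma_{0,22}=\frac1{\rho_0^2}+\frac{\sin^8\!\iota}{64P^2C^2}\,\sigma_\Phi^2, \tag{16}$$

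and $\mathcal A_0^2\le\Sigma_{0,11}\Sigma_{0,22}$. With the $(2,2)$ mode alone, $\sigma_A$ and $\sigma_\Phi$ are infinite. Once a second harmonic is present, the factor $\sin^8\iota$ makes a rough measurement sufficient. At the inclination used in Ref. [3], $\cos\iota=0.9$, and at $\rho_0=10^3$, the values $\sigma_A=0.08$ and $\sigma_\Phi=0.18$ already give $\mathcal A_0\lesssim2/\rho_0^2$.

As a check, binary I of Ref. [3] is almost circularly polarised and has an observed SNR $\rho=606$, with $\rho^2\approx\rho_0^2(a^2+c^2)/2$. At the median latitude, $|c|=1/2$, the floor is $0.5\,{\rm deg}^2$. The simulation gave $\sim1\,{\rm deg}^2$ per mode.

We turn next to the weights of the modes, starting with the mirror image, $(k,s)=(0,-1)$. For every waveform family (Appendix E),

$$\frac34\Lambda_-\left(1+\frac{c^2}{a}\right)^2\sin^2\theta\,\sin^2\phi\;\le\;\Delta\chi^2_{0,-}\;\le\;\mathcal U\;\le\;3\Lambda\sin^2\theta, \tag{17}$$

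where

$$\mathcal U=3\omega_0^2\sin^2\theta\left(c^2\|th_+\|^2+\|th_\times\|^2\right).$$

Higher multipoles, precession and eccentricity can raise the ceiling $3\Lambda\sin^2\theta$ only by increasing $\|th\|$. Their ability to break parameter degeneracies cannot take the evidence past it.

The ceiling also limits every analysis of noisy data. To first order in the response, any rule for deciding on which side of the LISA plane the source lies has an error probability

$$p_{\rm err}\ge\Phi\!\left(-\tfrac12\sqrt{\mathcal U}\right), \tag{18}$$

averaged over a source and its mirror image. Here $\Phi$ is the standard normal distribution function.

The bound $\mathcal U$ is sharp. Consider a *restricted inspiral*: one harmonic in the stationary-phase approximation, with an amplitude profile fixed up to normalisation. However many parameters describe its phase, $\Lambda_-\ge V^2\Lambda$, and the quantity in Eq. (8) satisfies

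$$\mathcal U\sin^2\phi\le\Delta\chi^2_{0,-}\le\mathcal U. \tag{19}$$

The ceiling is thus attained at $\phi=\pm\pi/2$, for every latitude and inclination.

The other six images are separated by the finite arm length. For every waveform family,

$$\Delta\chi^2_{k,s}\ge B\,|1-i^k|^2\,\frac{c^2\sin^2\theta}{48a^2},\qquad k=1,2,3. \tag{20}$$

For the $\ell=|m|$ family, Eq. (20) also holds with $B$ replaced by $\tfrac37V^2L^2W^2$. Here $W$ is the Fourier-domain distance of $\dot h$ from the complex span of $h$ and $th$. It is positive unless $g$ is the exponential of a quadratic polynomial throughout the band.

This version of Eq. (20) survives marginalisation over arbitrary small errors in the amplitude and phase of $g$. Likewise, Eq. (19) survives arbitrary small phase errors. The two bounds therefore isolate information that remains when such errors [8–10] are included in the fit.

Together, Eqs. (17) and (20) give a sufficient condition for selecting one position. If all seven lower bounds exceed $2\ln63\approx8.3$, the true mode holds at least 90% of the probability of the eight.

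Finally, we evaluate the ceiling and its dependence on $f_{\rm low}$. We use the leading-order quadrupole inspiral, so what follows is an estimate for real signals. We keep only the acceleration noise [2],

$$S_n=\frac{S_I\,(1+f_1^2/f^2)}{12\pi^4f^4},\qquad S_I=5.76\times10^{-48}\,{\rm s^{-4}\,Hz^{-1}},\qquad f_1=0.4\,{\rm mHz}.$$

Other noise sources can only lower $\mathcal U$. For redshifted chirp mass $\mathcal M_c$, at every sky position and polarisation angle (Appendix F),

$$\mathcal U\le\mathcal U_{\max}\approx0.90\,P^2\,I\!\left(\frac{f_{\rm low}}{f_1}\right)\left(\frac{\mathcal M_c}{10^7M_\odot}\right)^{-5/3}\left(\frac{d_L}{26\,{\rm Gpc}}\right)^{-2}, \tag{21}$$

$$I(x)=\int_x^\infty\frac{y^{-5/3}}{1+y^2}\,dy=\frac32x^{-2/3}-\frac{\pi}{\sqrt3}+\frac34x^{4/3}+O(x^{10/3}). \tag{22}$$

For $f_{\rm low}=0.1$ and $0.05$ mHz, $I=2.08$ and $4.23$ respectively.

**Table I.** Equation (21) for the runs of Ref. [3], which have $\cos\iota=0.9$ and $z=3$ ($d_L\approx26$ Gpc). The fifth column is the smallest possible weight of the mirror mode relative to the true one, $e^{-\mathcal U_{\max}/2}$. The sixth follows from Eq. (18).

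| ID | $\mathcal M_c$ [$10^6M_\odot$] | $f_{\rm low}$ [mHz] | $\mathcal U_{\max}$ | Minimum mirror weight | Minimum $p_{\rm err}$ | Posterior in Ref. [3] |
|---|---|---|---|---|---|---|
| I | 13.3 | 0.1 | 0.96 | 0.62 | 0.31 | multimodal |
| Ia | 13.3 | 0.05 | 1.9 | 0.38 | 0.24 | multimodal |
| II | 6.66 | 0.1 | 3.0 | 0.22 | 0.19 | multimodal |
| III | 2.66 | 0.1 | 14 | $9\times10^{-4}$ | 0.03 | unimodal |
| IV | 1.33 | 0.1 | 44 | $2\times10^{-10}$ | $4\times10^{-4}$ | unimodal |

Table I compares this estimate with Ref. [3]. The three runs for which it forces a substantial mirror mode are the three found to be multimodal. It indicates that they would be multimodal at any other position too. For runs III and IV it permits a single mode, as was found. Ref. [3] obtained the same classification of binaries I–IV with and without higher multipoles, consistent with a ceiling set mainly by the quadrupole. Its remaining run, Ib, is unimodal and would have $\mathcal U_{\max}=7.2$, but it lasts 215 days and lies outside our expansion.

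Odds of 9:1 against the mirror position need $\Delta\chi^2_{0,-}\ge2\ln9$. Since $P\le1$, this requires

$$\mathcal M_c\lesssim6.0\times10^6\,M_\odot\left[\frac{I(f_{\rm low}/f_1)}{2.08}\right]^{3/5}\left(\frac{d_L}{26\,{\rm Gpc}}\right)^{-6/5} \tag{23}$$

for every orientation. Halving the cut-off raises the limit to $9.2\times10^6\,M_\odot$. For $f_{\rm low}\ll f_1$ it grows only as $f_{\rm low}^{-2/5}$, although the time in band grows as $f_{\rm low}^{-8/3}$.

## IV. Conclusions

We have bounded LISA's performance for short-lived MBHB signals over the sky, for arbitrary waveforms and any low-frequency cut-off. A few constants per binary replace a scan over sky position and polarisation angle. They control both the width of each posterior mode and its weight.

The accurate measurement of masses and spins found in Ref. [3] carries over to most of the sky. Sky localisation has two limits that richer waveforms cannot remove. The area of a mode cannot fall below Eq. (14), and the evidence against the mirror position cannot exceed $3\Lambda\sin^2\theta$. Higher multipoles can bring the area close to its floor, while sensitivity below 0.1 mHz raises $\Lambda$.

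The bounds are exact in the short-signal limit, and we have not quantified the corrections at finite duration and SNR. We have not evaluated the reference constants for complete inspiral-merger-ringdown models. Equations (21)–(23) are least accurate for the heaviest binary, whose orbital speed is already $0.4$ when it enters the band. Our mode weights concern the eight instrumental images, and do not exclude further degeneracies within a particular waveform family. Unequal arms, the $T$ channel, data gaps and uncertain noise remain to be included.

## Appendix

### A. Response

The round-trip signal on arm $j$, with direction $\mathbf n_j$, is the average of $\mathbf n_j\cdot\mathsf h\cdot\mathbf n_j$ along the light path, where $\mathsf h$ is the strain tensor. To first order in $L$, and up to a common delay, this equals $y_j(t+\mathbf N\cdot\mathbf r_j)$. Here $y_j=\mathbf n_j\cdot\mathsf h\cdot\mathbf n_j$ and $\mathbf r_j$ is the midpoint of the arm.

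The midpoints have radius $r=L/(2\sqrt3)$ and azimuths $\nu_j=\nu+2\pi j/3$, and $\mathbf n_j\perp\mathbf r_j$. The Michelson variables are differences of the three arm signals, passed through a common filter. Their sum $T$ therefore vanishes. Up to normalisation and an orthogonal transformation of $(A,E)$,

$$Z=-\frac23\sum_je^{2i\nu_j}\,y_j(t+\mathbf N\cdot\mathbf r_j).$$

Put $\mathbf m=\hat{\mathbf x}+i\hat{\mathbf y}$ and $Z_0=\frac12\mathbf m\cdot\mathsf h\cdot\mathbf m$. The relations $\mathbf m\cdot\mathbf e_\theta=ce^{i\phi}$ and $\mathbf m\cdot\mathbf e_\phi=ie^{i\phi}$ give Eq. (3). Since $\mathsf h$ is traceless,

$$y_j=-\tfrac12\sin^2\theta\,h_+-{\rm Re}\,(Z_0e^{-2i\nu_j}).$$

Expand in $\mathbf N\cdot\mathbf r_j=r\sin\theta\cos(\phi-\nu_j)$. The sum $\sum_je^{in\nu_j}$ equals $3e^{in\nu}$ if 3 divides $n$, and is zero otherwise. Hence

$$Z=Z_0+\frac r2\sin\theta\,e^{3i\nu}\left(e^{-i\phi}\sin^2\theta\,\dot h_++e^{i\phi}\dot Z_0^*\right).$$

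This gives Eq. (5), because $a+\sin^2\theta=b$.

The triangle has angular velocity $\omega_0(\hat{\mathbf z}_{\rm ecl}-\hat{\mathbf z})=\frac12\omega_0(\sqrt3\,\hat{\mathbf x}-\hat{\mathbf z})$, so $\dot{\mathbf m}=\frac i2\omega_0(\mathbf m+\sqrt3\,\hat{\mathbf z})$. The resulting change in $Z$ is $t\,\mathbf m\cdot\mathsf h\cdot\dot{\mathbf m}$. With

$$\mathbf m\cdot\mathsf h\cdot\hat{\mathbf z}=-\sin\theta\,e^{i\phi}(ch_++ih_\times),$$

this equals $i\omega_0tZ_0+Z_{\rm tilt}$. Translation of the centre gives the last term of Eq. (2). The normal $\hat{\mathbf z}$ lies in the plane spanned by the ecliptic pole and the direction to the Sun, so $\mathbf v\cdot\hat{\mathbf z}=0$.

### B. Mode weights

Write the scaled response as $Z_\epsilon=Z_0+\epsilon Z_1+O(\epsilon^2)$. Let $\vartheta_*$ be the true parameters and $\gamma$ one of the maps (6). The likelihood is

$$\exp\left[-\|Z_\epsilon(\vartheta_*)-Z_\epsilon(\vartheta)\|^2/2\epsilon^2\right].$$

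Set $\vartheta=\gamma(\vartheta_*+\epsilon\xi)$. Because $Z_0\circ\gamma=Z_0$,

$$\frac{Z_\epsilon(\vartheta_*)-Z_\epsilon(\vartheta)}{\epsilon}\to R_\gamma-\xi\cdot\partial Z_0,\qquad R_\gamma=Z_1(\vartheta_*)-Z_1(\gamma\vartheta_*).$$

The Fisher matrix is nonsingular (Appendix C). While $\vartheta_*+\epsilon\xi$ stays in a small fixed neighbourhood of $\vartheta_*$, the left side therefore has norm at least $\kappa|\xi|-\kappa'$, for constants $\kappa>0$ and $\kappa'$. Dominated convergence then applies to the integral over $\xi$. It gives $\exp(-\|\Pi R_\gamma\|^2/2)$ times a Gaussian volume and a prior factor, neither of which depends on $\gamma$.

The term $i\omega_0tZ_0$ cancels in $R_\gamma$. For total mass $M$ and arrival time $t_c$, scale invariance gives $h=(M/d_L)F[(t-t_c)/M]$. Thus $t\dot Z_0$ is a combination of derivatives with respect to $M$, $t_c$ and $d_L$, and $\Pi$ removes it. Equation (7) then gives Eq. (8).

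### C. Errors within a mode

As a real two-vector, $Z_0=\mathsf Mh$ with $\mathsf M=\mathsf R(2\phi)\,{\rm diag}(a,c)$, where $\mathsf R$ is a rotation. This is the principal-axis form of a network response [16]. Let $\mathsf J=\mathsf R(\pi/2)$. Any variation has the form $\delta Z_0=\mathsf M(Xh+\delta\lambda\cdot\partial_\lambda h)$, with

$$X=\begin{pmatrix}\delta a/a&-2c\,\delta\phi/a\\ 2a\,\delta\phi/c&\delta c/c\end{pmatrix}+2\,\delta\psi\,\mathsf J-\delta\ln d_L\;\mathbb 1.$$

Using $\delta a=c\,\delta c$, $a-c^2=\frac12\sin^2\theta$ and $a^2-c^2=\frac14\sin^4\theta$, we find

$$\mathbf x=\frac{\sin^3\theta}{4ac}\,(\delta\theta,\;\sin\theta\,\delta\phi),\qquad
\delta\ln d_L=-x_0-\frac{1+3c^2}{\sin^2\theta}\,x_1. \tag{24}$$

The antisymmetric part of $X$ then fixes $\delta\psi$, so the four entries of $X$ are valid coordinates. In these coordinates the LISA Fisher form $Q$ satisfies $c^2Q_0\le Q\le a^2Q_0$, because the singular values of $\mathsf M$ are $|c|\le a$. Inverting,

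$$Q_0^{-1}/a^2\le Q^{-1}\le Q_0^{-1}/c^2.$$

The diagonal entries give Eq. (11). The triangle inequality for standard deviations, applied to Eq. (24), gives Eq. (13).

A two-dimensional Gaussian of covariance $\Sigma$ has 90% area $2\pi\ln10\,\sqrt{\det\Sigma}$. If $\Sigma_x$ is the shear block of $Q^{-1}$, then

$$\Omega_{90}=32\pi\ln10\;\frac{a^2c^2}{\sin^6\theta}\sqrt{\det\Sigma_x}.$$

Equation (12) follows because the determinant is monotone on positive matrices.

For the floor, fix $\lambda$, which can only reduce $\Sigma_x$. Let $G$ be the Gram matrix of $(h_+,h_\times)$. The two rows of $X$ are now independent, with covariances $G^{-1}/a^2$ and $G^{-1}/c^2$. Since $2\mathbf x=(X_{11},X_{12})+(-X_{22},X_{21})$,

$$\Sigma_x\ge\frac14\left(\frac{G^{-1}}{a^2}+\frac{\mathsf JG^{-1}\mathsf J^T}{c^2}\right).$$

Minkowski's inequality states that $\sqrt{\det}$ is superadditive on positive $2\times2$ matrices. With $\sqrt{\det G}\le\frac12{\rm tr}\,G=\rho_0^2/2$, it gives

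$$\sqrt{\det\Sigma_x}\ge\frac{a^2+c^2}{2a^2c^2\rho_0^2}.$$

This is Eq. (14), since $4(a^2+c^2)=1+6c^2+c^4$.

### D. Dependence on inclination

Let $\mathbf e=(P,iC)^T$ and $\mathbf e_\perp=(iC,P)^T$. These vectors are Hermitian-orthogonal and have equal length. Define complex numbers $\eta$ and $\zeta$ by

$$X\mathbf e+\delta\mathbf e=\eta\,\mathbf e+\zeta\,\mathbf e_\perp.$$

For $C\ne0$ this is an invertible change of variables from $X$, and

$$Q_0=|\mathbf e|^2\,\|\eta g+\delta g\|^2+\rho_0^2|\zeta|^2.$$

The first term is the single-channel measurement that defines $\sigma_A$ and $\sigma_\Phi=\sigma({\rm Im}\,\eta)$. The real and imaginary parts of $\zeta$ are independent of it, and each has variance $\rho_0^{-2}$. Solving for $X$,

$$\begin{aligned}
X_{11}&={\rm Re}\,\eta-\frac CP{\rm Im}\,\zeta-\frac{\delta P}{P},&\quad X_{12}&={\rm Re}\,\zeta+\frac PC{\rm Im}\,\eta,\\
X_{22}&={\rm Re}\,\eta+\frac PC{\rm Im}\,\zeta-\frac{\delta C}{C},&\quad X_{21}&={\rm Re}\,\zeta-\frac CP{\rm Im}\,\eta.
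\end{aligned} \tag{25}$$

Therefore

$$x_1=-\frac{{\rm Im}\,\zeta}{V}-\frac{\sin^4\iota}{4PC^2}\,\delta\ln\sin\iota,\qquad
x_2={\rm Re}\,\zeta+\frac{\sin^4\iota}{8PC}\,{\rm Im}\,\eta.$$

Taking variances gives Eq. (16). The harmonics need not be orthogonal.

### E. Bounds on the mode weights

After removal of the phase $e^{2i\phi}$, the residual in Eq. (8) is

$$\mu\,t\,(ch_++ih_\times)+\mu'\,(b\dot h_+-ic\dot h_\times),$$

where

$$\mu=-\tfrac{\sqrt3}{2}\,i\omega_0\sin\theta\,e^{-i\phi}[1-s(-i)^k],\qquad
\mu'=\tfrac{L}{4\sqrt3}\sin\theta\,e^{3i(\nu-\phi)}(1-i^k).$$

As a real two-vector it equals ${\rm diag}(a,c)\,(Y\,th+Y'\dot h)$. With subscripts $r$ and $i$ for real and imaginary parts,

$$Y=\begin{pmatrix}\mu_rc/a&-\mu_i/a\\ \mu_i&\mu_r/c\end{pmatrix},\qquad
Y'=\begin{pmatrix}\mu'_rb/a&\mu'_ic/a\\ \mu'_ib/c&-\mu'_r\end{pmatrix}.$$

By Appendix C, the space removed by $\Pi$ is ${\rm diag}(a,c)\{Xh+\delta\lambda\cdot\partial_\lambda h\}$. Hence

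$$\Delta\chi^2_{k,s}\ge c^2\,\mathcal D^2(Y\,th+Y'\dot h). \tag{26}$$

*Mirror image.* Here $\mu'=0$ and $\mu=-\sqrt3\,\omega_0\sin\theta\,(\sin\phi+i\cos\phi)$. The unprojected residual has squared norm $\mathcal U$, which gives the upper bounds in Eq. (17). The lower bound follows from Eqs. (10) and (26), because $\frac12{\rm tr}Y=\mu_r(a+c^2)/(2ac)$.

Since $\mathbf v\cdot\hat{\mathbf z}=0$, a source and its mirror image have the same Doppler term. Their first-order signals are therefore a distance $\sqrt{\mathcal U}$ apart. For two equally probable signals in Gaussian noise, the optimal test picks the one nearer to the data. It fails when a unit normal variable exceeds half their separation. This proves Eq. (18).

*Other images.* Using $a+b=2$,

$$\mathbf x(Y')=\frac1a\left(\mu'_r,\;\frac{ab+c^2}{2c}\,\mu'_i\right).$$

Moreover,

$$ab+c^2-2|c|=\tfrac14(1-|c|)^3(3+|c|)\ge0.$$

Thus $|\mathbf x(Y')|\ge|\mu'|/a$, and Eqs. (10) and (26) give Eq. (20).

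For the two special families below, write $\tilde h=(p,q)^Tg$ in the sky basis, with $g$ rescaled so that $|p|^2+|q|^2=1$. Then $|V|=2|{\rm Im}(pq^*)|$. The zeroth-order signal is $\mathbf w\,g$, with $\mathbf w=(ap,cq)^T$.

*The $\ell=|m|$ family.* Every variation has the form $\mathbf w\,\delta g+\delta\mathbf w\,g$. Its component Hermitian-orthogonal to $\mathbf w$ is a constant multiple of $g$, even if $\delta g$ is arbitrary. For a vector $\mathbf u$ that component is $(w_1u_2-w_2u_1)/|\mathbf w|$. For the residual it is $(\alpha\,tg+\beta\,\dot g)/|\mathbf w|$, where $tg$ and $\dot g$ denote the corresponding Fourier-domain operations, $\alpha$ is a constant, and

$$\beta=-2c\,pq\,\mu'_r+(ab\,p^2-c^2q^2)\,\mu'_i.$$

Since $|\mathbf w|\le a$, it follows that $\Delta\chi^2_{k,s}\ge|\beta|^2W^2/a^2$.

Let $n=ab|p|^2+c^2|q|^2$. The real-linear map $\mu'\mapsto\beta$ has a determinant of modulus $|cV|\,n$. The square of its larger singular value is at most

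$$4c^2|pq|^2+n^2\le n^2\left(\frac1{ab}+1\right)\le\frac73n^2,$$

because $ab\ge3/4$. Its smaller singular value is therefore at least $\sqrt{3/7}\,|cV|$. This gives Eq. (20) with $B$ replaced by $\frac37V^2L^2W^2$.

If $W=0$, then $fg$ is a linear combination of $g$ and $dg/df$. For nonzero $g$ this forces $g$ to be the exponential of a quadratic.

*Restricted inspirals.* Multiplication by $t$ now acts as multiplication by a real function $t(f)$. Our choice of origin gives $\int t(f)|g|^2S_n^{-1}df=0$. Every variation has the form $\delta\mathbf w\,g+i\,\delta\Psi(f)\,\mathbf w\,g$, with $\delta\Psi$ real.

The mirror residual is $\mathbf u\,t(f)g$, where

$$\mathbf u=\mu_r\mathbf u_1+\mu_i\mathbf u_2,\qquad \mathbf u_1=(cp,q)^T,\qquad \mathbf u_2=(-q,cp)^T.$$

The signal $\mathbf u_1t(f)g$ is orthogonal to $\delta\mathbf w\,g$ by the choice of origin. It is orthogonal to every phase variation because $\mathbf w^\dagger\mathbf u_1$ is real. The component of the residual along it therefore survives $\Pi$. Since ${\rm Re}\,\mathbf u_1^\dagger\mathbf u_2=0$, that component has squared norm

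$$\mu_r^2|\mathbf u_1|^2\|tg\|^2=\mathcal U\sin^2\phi.$$

This proves Eq. (19).

To bound $\Lambda_-$, work in the axes of the ellipse and write $Y\mathbf e=\eta\,\mathbf e+\zeta\,\mathbf e_\perp$. The same orthogonality argument gives

$$\mathcal D^2(Y\,th)\ge\left[({\rm Re}\,\eta)^2+|\zeta|^2\right]\|th\|^2.$$

By Eq. (25) with $\delta\mathbf e=0$, the condition ${\rm tr}Y=2$ reads

$${\rm Re}\,\eta+\frac{P^2-C^2}{2PC}\,{\rm Im}\,\zeta=1.$$

The Cauchy–Schwarz inequality then bounds the bracket below by $V^2$, so $\Lambda_-\ge V^2\Lambda$.

### F. Leading-order estimate

For the quadrupole inspiral, in the normalisation $\tilde h=(P,iC)^Tg$, the amplitude and the time to coalescence are [16]

$$|g|^2=\frac{5\,\mathcal M_c^{5/3}f^{-7/3}}{24\,\pi^{4/3}d_L^2},\qquad
\tau(f)=\frac5{256}\,\mathcal M_c^{-5/3}(\pi f)^{-8/3}.$$

Since $|C|\le P$, both $\|th_+\|$ and $\|th_\times\|$ are at most $P\|tg\|$ for any $\psi$. Moving the time origin to coalescence can only increase $\|tg\|$. Therefore

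$$\mathcal U\le3(1-c^4)P^2\omega_0^2\|\tau g\|^2\le\frac{375}{32768}\,\frac{P^2\,\omega_0^2\,I(f_{\rm low}/f_1)}{(\pi f_1)^{8/3}\,\mathcal M_c^{5/3}\,d_L^2\,S_I}.$$

Inserting $10^7M_\odot=49.3$ s and $26\,{\rm Gpc}=2.68\times10^{18}$ s gives Eq. (21). Equation (22) follows from

$$\frac{y^{-5/3}}{1+y^2}=y^{-5/3}-\frac{y^{1/3}}{1+y^2},\qquad\int_0^\infty\frac{y^{1/3}}{1+y^2}\,dy=\frac{\pi}{\sqrt3}.$$
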